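# A sum-of-squares proof of the stability of black solitons under intensity-dependent dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelinovsky and Plum proved that the black soliton of the nonlinear Schrödinger (NLS) equation with intensity-dependent dispersion is orbitally stable, provided that the equation is locally well-posed and conserves energy, mass, and momentum. We give an elementary proof of this theorem. First, a gauge transformation turns the momentum into a phase difference at infinity. Second, a conserved functional becomes an exact sum of squares in the new variable. Third, smallness of the squares gives a first-order differential equation to which Gronwall's inequality applies. The proof uses no spectral theory, traveling waves, modulation theory, or compactness. It also improves the stability bound from the square root of the initial distance to the initial distance itself.

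## 1. Introduction

The profile $\varphi(x):=\tanh x$, known as the black soliton, is a stationary solution of the cubic defocusing NLS equation
$$
iu_t+u_{xx}+2(1-|u|^2)u=0. \tag{1.1}
$$
Its orbital stability in the energy space has been studied along two main lines.

Béthuel, Gravejat, Saut, and Smets [2] introduced an angle-valued momentum and proved compactness of minimizing sequences. Chiron [4] treated general nonlinearities with a Lyapunov functional consisting of the energy plus a squared sine of the momentum. Le Quiniou [9] recently extended this variational argument to a class of quasilinear equations.

Gravejat and Smets [6] instead modulated the solution along the family of traveling dark solitons and proved coercivity in an exponentially weighted space. Their method was developed further in [1, 5, 8].

### 1.1. The NLS model with intensity-dependent dispersion

This paper concerns the equation
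$$
i(1-|\psi|^2)\psi_t+\psi_{xx}=0,\qquad |\psi(t,x)|\to1\ \text{ as }|x|\to\infty. \tag{1.2}
$$
It is invariant under translations and phase rotations, and it has the standing wave $e^{-2it}\varphi(x)$. The central result of Pelinovsky and Plum [10, Theorem 3] is the orbital stability of this wave, conditional on local well-posedness and on the conservation laws.

### 1.2. Motivations

The proof in [10], which is the only one we know for (1.2), follows the method of [6]. It requires:

- the spectral analysis of a linearized operator in a weighted space;
- the construction of dark solitons and their expansion at small speed;
- a decomposition with four modulation parameters;
- an expansion of the momentum with a quadratic remainder;
- a bootstrap argument in time.

For real functions, by contrast, the minimality of $\varphi$ is visible from Bogomolny's classical completion of the square [3]:
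$$
(\psi')^2+(1-\psi^2)^2=\big(\psi'-(1-\psi^2)\big)^2+2\big(\psi-\tfrac13\psi^3\big)'. \tag{1.3}
$$
This argument breaks down for complex functions. The product $(1-|\psi|^2)\psi'$ is no longer the derivative of a function of $\psi$, and $\psi$ need not have limits at infinity. We show that one gauge transformation removes both obstacles.

### 1.3. Summary of results

Lemma 4.1 is a complex version of (1.3) whose boundary term is a function of the momentum. From it we deduce that an initial perturbation of size $\delta$ stays of size $O(\delta)$. The bound in [10] is $O(\delta^{1/2})$. Beyond calculus, the proof uses only the Cauchy–Schwarz inequality, Gronwall's inequality, and the embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$.

Several ingredients are borrowed. The conserved quantities come from [10], the treatment of the momentum as an angle from [2], and the elementary expansion (2.3) from [6, 10]. Our Lyapunov functional has the form used in [4, 9]. Gauge transformations by the primitive of a density are familiar from the derivative NLS equation [7]. What we believe to be new is the identity of Lemma 4.1, which replaces both the variational analysis of [2, 4, 9] and the modulation analysis of [6, 10].

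### 1.4. Organization of the manuscript

Section 2 introduces the conserved quantities, and Section 3 states the results. The identity is derived in Section 4, and stability is deduced in Section 5. Section 6 lists open questions.

The two appendices are not used in the stability proof. They give short proofs of the companion results [10, Theorems 1 and 2] on the linearized spectrum and on dark solitons. External potentials [10, Theorem 4] are not considered.

Throughout, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$, and $C$ denotes absolute constants.

## 2. Conserved quantities

The energy space is
$$
\Sigma:=\{\psi\in H^1_{\rm loc}(\mathbb R):\ \psi'\in L^2(\mathbb R),\ 1-|\psi|^2\in L^2(\mathbb R)\}.
$$
For $\psi\in\Sigma$, write
$$
n:=1-|\psi|^2,\qquad j:=\operatorname{Im}(\bar\psi\psi').
$$
The energy and mass are $E(\psi):=\|\psi'\|^2$ and $M(\psi):=\|n\|^2$. We only need their sum $\Lambda:=E+M$. Since $\varphi'=1-\varphi^2$, we have $\Lambda(\varphi)=\frac83$.

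Functions in $\Sigma$ are bounded. Indeed, let $G(r):=\int_1^r(s^2-1)_+\,ds$, so that $|(G(|\psi|))'|\le|n\psi'|$. Since $n\in L^2$, the function $G(|\psi|)$ tends to zero along sequences going to $+\infty$ and to $-\infty$. Hence
$$
4G(|\psi(x)|)\le2\int_{\mathbb R}|n\psi'|\le\Lambda(\psi),\qquad x\in\mathbb R.
$$
It follows that $\psi\in L^\infty$, $j\in L^2$, $n\in H^1$, and $|\psi|\to1$ at infinity. Moreover, $4G(\frac95)=\frac{1216}{375}>3$, so that
$$
\Lambda(\psi)\le3\quad\Longrightarrow\quad \|\psi\|_{L^\infty}\le\tfrac95. \tag{2.1}
$$

Let $\mathcal H$ be the weighted space with the norm $\|f\|_{\mathcal H}:=\|\operatorname{sech}(\cdot)f\|$. It contains all bounded functions, so the space $\Sigma\cap\mathcal H$ of [10] equals $\Sigma$. The distance used in [10] is
$$
\mathcal D(\psi_1,\psi_2)^2:=\|\psi_1'-\psi_2'\|^2+\big\||\psi_1|^2-|\psi_2|^2\big\|^2+\|\psi_1-\psi_2\|_{\mathcal H}^2. \tag{2.2}
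$$

Put $u:=\psi-\varphi$ and $\eta:=|\psi|^2-\varphi^2=2\varphi\operatorname{Re}u+|u|^2$. Then $n=\varphi'-\eta$, and
$$
\Lambda(\psi)-\Lambda(\varphi)=\|u'\|^2+\|\eta\|^2+2\int_{\mathbb R}\varphi'\,(\operatorname{Re}u'-\eta)\,dx.
$$
The terms linear in $u$ cancel after an integration by parts, because $\varphi''=-2\varphi\varphi'$. Therefore,
$$
\mathcal D(\psi,\varphi)^2=\Lambda(\psi)-\tfrac83+3\|\psi-\varphi\|_{\mathcal H}^2. \tag{2.3}
$$

The momentum of [10, Section 2], in the form that allows $\psi$ to have zeros, is
$$
P(\psi):=\lim_{R\to\infty}\Big[\arg\psi(R)-\arg\psi(-R)-\int_{-R}^R(1+n)j\,dx\Big]\pmod{2\pi}. \tag{2.4}
$$
This formula suggests the gauge transformation
$$
q:=e^{-i\alpha}\psi,\qquad \alpha'=(1+n)j, \tag{2.5}
$$
where the real constant of integration in $\alpha$ is at our disposal. We have $q\in H^1_{\rm loc}$, $|q|=|\psi|$, and
$$
\operatorname{Im}(\bar qq')=j-(1+n)(1-n)j=n^2j. \tag{2.6}
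$$
Thus $(\arg q)'=n^2j/|\psi|^2$ is integrable near $\pm\infty$, and $q$ has limits $q_\pm$ of modulus one there. Consequently the limit (2.4) exists for every $\psi\in\Sigma$, and
$$
e^{iP(\psi)}=q_+/q_-. \tag{2.7}
$$
Both $\Lambda$ and $P$ are invariant under translations and phase rotations. If $\psi$ has no zeros, then $P(\psi)=\int_{\mathbb R}n^2j/|\psi|^2\,dx$ modulo $2\pi$, which is the other formula for the momentum in [10].

## 3. Main results

The first theorem contains the orbital stability theorem of [10].

**Theorem 1.** *There exist $\delta_0>0$ and $C_0>0$ with the following property. Let $\psi(t,\cdot)\in\Sigma$ be a solution of (1.2) on an interval $I\ni0$, along which $E+M$ and $P$ are constant. If $\delta:=\mathcal D(\psi(0,\cdot),\varphi)\le\delta_0$, then for every $t\in I$ there exist $\theta,\zeta\in\mathbb R$ such that*
$$
\mathcal D\big(e^{-i\theta}\psi(t,\cdot+\zeta),\varphi\big)\le C_0\,\delta. \tag{3.1}
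$$
*In particular, suppose that (1.2) is locally well-posed in $\Sigma\cap\mathcal H$ and conserves $E$, $M$, and $P$. Then solutions starting sufficiently close to $\varphi$ are global, and the black soliton is orbitally stable.*

**Remark 3.1.** Well-posedness is used only to continue the solution, through a common existence time for data near $\varphi$. The bound (3.1) needs neither uniqueness, nor continuity in time, nor the restriction $|\psi|<1$.

**Remark 3.2.** In (3.1), the weight is centered at the soliton, as in [6]. This is also the quantity estimated in [10, Section 6], where the perturbation is translated before its norm is taken. The expression $\mathcal D(\psi,e^{i\theta}\varphi(\cdot-\zeta))$ in the definition of stability in [10] must be read in this way. We make no claim for a weight frozen at $x=0$, since the conservation laws cannot control that distance.

To see this, take a smooth real $\chi$ equal to $\pi$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The functions $\psi_L(x):=e^{i\chi(x/L)}\varphi(x)$ satisfy $\mathcal D(\psi_L,\varphi)\to0$ as $L\to\infty$, and their translates $\psi_L(\cdot-3L)$ have the same $E$, $M$, and $P$. If the frozen distance from these translates to $e^{i\theta}\varphi(\cdot-\zeta)$ tended to zero, the first term of (2.2) would force $e^{i\theta}\to1$ and $\zeta-3L\to0$. On bounded sets, the two functions would then tend to $+1$ and $-1$ respectively, which is a contradiction.

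Theorem 1 follows from two-sided bounds for the Lyapunov functional
$$
S(\psi):=\Lambda(\psi)-\tfrac83+\tfrac43\big(1+\cos P(\psi)\big). \tag{3.2}
$$

**Theorem 2.** *Let $\psi\in\Sigma$.*

*(a) If $\Lambda(\psi)\le3$ and $\cos P(\psi)<0$, then there exist $\theta,\zeta\in\mathbb R$ such that*
$$
\mathcal D\big(e^{-i\theta}\psi(\cdot+\zeta),\varphi\big)^2\le C\,S(\psi).
$$

*(b) If $\delta:=\mathcal D(\psi,\varphi)\le\frac12$, then*
$$
\Lambda(\psi)\le3,\qquad 1+\cos P(\psi)\le C\delta^2,\qquad S(\psi)\le C\delta^2.
$$

## 4. Sum-of-squares identity in the gauge variable

Here we extend (1.3) to complex functions. The roles of $\psi-\frac13\psi^3$ and $\psi'$ are played by
$$
Z:=q-\tfrac13|q|^2q=\tfrac13(2+n)q,\qquad W:=q'+\tfrac{2i}{3}njq. \tag{4.1}
$$
By (2.5), we can also write
$$
W=e^{-i\alpha}(\psi'-i\kappa j\psi),\qquad \kappa:=1+\tfrac n3. \tag{4.2}
$$

**Lemma 4.1.** *For every $\psi\in\Sigma$ and every choice of the constant in $\alpha$, we have $Z'=nW$ and*
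$$
\Lambda(\psi)-\tfrac43\operatorname{Re}(q_+-q_-)=\|W-n\|^2+\int_{\mathbb R}Kj^2\,dx, \tag{4.3}
$$
*where $K:=\frac19(3+n)\big(2+(1+n)^2\big)$. If $\Lambda(\psi)\le3$, then $\frac16\le K\le C$.*

*Proof.* By (2.6), $\bar qq'=-\frac12n'+in^2j$. Multiplication by $2q$ gives $n'q=2in^2jq-2(1-n)q'$. Hence
$$
3Z'=(2+n)q'+n'q=3nq'+2in^2jq=3nW.
$$
Next, (4.2) gives
$$
|W|^2=|\psi'|^2-2\kappa j^2+\kappa^2(1-n)j^2=|\psi'|^2-Kj^2.
$$
Combining the two formulas, we obtain
$$
|W-n|^2+Kj^2=|\psi'|^2+n^2-2\operatorname{Re}Z'.
$$
Since $Z\to\frac23q_\pm$ at $\pm\infty$, integration yields (4.3). The bounds on $K$ follow from (2.1), which gives $\frac34<3+n\le4$. ∎

## 5. Energetic stability of the black soliton

We use (4.3) twice, with different choices of the constant in $\alpha$. In both cases $\Lambda(\psi)\le3$, so $\psi$, $q$, $n$, and $\kappa$ are bounded by absolute constants. The Cauchy–Schwarz inequality then gives
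$$
|\alpha(x)-\alpha(0)|\le C\|j\|\,|x|^{1/2}. \tag{5.1}
$$

### 5.1. Proof of Theorem 2(a)

Choose $\alpha$ so that $q_-=-1$. By (2.7), $q_+=-e^{iP(\psi)}$, and the left-hand side of (4.3) equals $S(\psi)$. Hence $S(\psi)\ge0$. With $d:=S(\psi)^{1/2}$ and $f:=q'-n$, formulas (4.1) and (4.3) give
$$
\|W-n\|+\|j\|+\|f\|\le Cd. \tag{5.2}
$$

The function $\operatorname{Re}q$ goes from $-1$ to $-\cos P(\psi)>0$. After a translation, we may therefore assume that $\operatorname{Re}q(0)=0$. Replacing $(\psi,\alpha)$ by $(e^{-i\alpha(0)}\psi,\alpha-\alpha(0))$, which leaves $q$ unchanged, we may also assume that $\alpha(0)=0$. These two normalizations define $\zeta$ and $\theta$.

*Step 1: $|q(0)|\le Cd$.* Put $b:=\operatorname{Im}q$, so that $b'=\operatorname{Im}f$ and
$$
2b=3\operatorname{Im}Z-nb. \tag{5.3}
$$
The derivative $(\operatorname{Im}Z)'=n\operatorname{Im}(W-n)$ has norm at most $Cd$ in both $L^1$ and $L^2$. Since $\operatorname{Im}Z$ vanishes at $-\infty$, we get $|\operatorname{Im}Z|\le Cd$.

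Substituting $q'=n+f$ into (2.6), and differentiating (5.3), we find
$$
nb=\operatorname{Im}(\bar qf)-n^2j,\qquad (nb)'=3(\operatorname{Im}Z)'-2\operatorname{Im}f.
$$
Thus $\|nb\|_{L^\infty}\le\|nb\|_{H^1}\le Cd$ by (5.2). Now (5.3) gives $|q(0)|=|b(0)|\le Cd$.

*Step 2: comparison of $q$ with $\varphi$.* Since $q'=1-|q|^2+f$ and $\varphi'=1-\varphi^2$, the difference $w:=q-\varphi$ satisfies
$$
w'=-2\varphi\operatorname{Re}w-|w|^2+f.
$$
For $x>0$, we have $\varphi>0$, and therefore
$$
\tfrac12(|w|^2)'=\operatorname{Re}(\bar ww')\le|w|^3+|w||f|.
$$
The locally absolutely continuous function $h:=\min(|w|,\frac12)$ thus satisfies $h'\le\frac12h+|f|$ almost everywhere on $(0,\infty)$. Here we use that $h'=0$ almost everywhere on the set where $h\in\{0,\frac12\}$. By Gronwall's inequality, Step 1, and (5.2),
$$
h(x)\le e^{x/2}\Big(h(0)+\int_0^xe^{-s/2}|f(s)|\,ds\Big)\le e^{x/2}\big(|q(0)|+\|f\|\big)\le Cd\,e^{x/2}.
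$$
For $x<0$, we have $\varphi<0$, and the same argument applies with $-h'$ in place of $h'$. Finally, $|w|\le3$ implies $|w|\le6h$. Hence $|w(x)|\le Cd\,e^{|x|/2}$ on $\mathbb R$.

*Step 3: return to $\psi$.* By (5.1), (5.2), and Step 2,
$$
|\psi-\varphi|\le|\alpha||q|+|w|\le Cd\,e^{|x|/2}.
$$
Since $e^{|x|}\operatorname{sech}^2x$ is integrable, $\|\psi-\varphi\|_{\mathcal H}\le Cd$. Moreover, $\Lambda(\psi)-\frac83\le d^2$ by (3.2). Hence (2.3) gives $\mathcal D(\psi,\varphi)^2\le Cd^2$. ∎

### 5.2. Proof of Theorem 2(b)

By (2.3),
$$
-2\delta^2\le\Lambda(\psi)-\tfrac83\le\delta^2, \tag{5.4}
$$
so that $\Lambda(\psi)\le3$. This time, choose $\alpha(0)=0$. With $u$ and $\eta$ as in Section 2, we have
$$
j=\operatorname{Im}(\bar\psi u')-\varphi'\operatorname{Im}u,\qquad
W-n=(e^{-i\alpha}-1)\varphi'+e^{-i\alpha}(u'-i\kappa j\psi)+\eta.
$$
The first formula gives $\|j\|\le C\delta$. The second, together with (5.1), gives $\|W-n\|\le C\delta$.

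By (4.3) and (5.4),
$$
|q_+-q_-|\ge\operatorname{Re}(q_+-q_-)\ge2-C\delta^2.
$$
Using (2.7), we conclude that
$$
2\big(1+\cos P(\psi)\big)=4-|q_+-q_-|^2\le4\big(2-|q_+-q_-|\big)\le C\delta^2.
$$
The bound on $S(\psi)$ follows from (3.2) and (5.4). ∎

### 5.3. Proof of Theorem 1

If $\delta_0$ is small, Theorem 2(b) shows that $\Lambda\le3$, $\cos P<0$, and $S\le C\delta^2$ at $t=0$. These three quantities are conserved. Theorem 2(a) therefore gives (3.1) at every $t\in I$.

Under local well-posedness, there exist $r,\tau>0$ such that all solutions starting within distance $r$ of $\varphi$ exist on $[-\tau,\tau]$. Suppose in addition that $C_0\delta<r$. At any time $t$ of existence, we can solve (1.2) with the datum $e^{-i\theta}\psi(t,\cdot+\zeta)$ from (3.1) and then undo the two symmetries. This extends $\psi$ to $[t-\tau,t+\tau]$. Thus $\psi$ is global, and (3.1) holds for all $t\in\mathbb R$. ∎

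## 6. Conclusion

The orbital stability of the black soliton of (1.2) reduces to the identity (4.3). The identity bounds the Lyapunov functional from below, and it also supplies the estimate for the momentum of the initial data. Two questions are left open.

**1.** As in [10], local well-posedness and the conservation laws are hypotheses. By Remark 3.1, the bound (3.1) applies to any class of solutions for which the conservation laws can be established.

**2.** We do not know whether a similar identity exists for the dark solitons of Appendix B.

## Appendix A. Spectrum of the linearized operators

Let $\langle\cdot,\cdot\rangle$ be the inner product of $\mathcal H$, linear in the second argument. As in [10], set
$$
\mathcal L_+:=\cosh^2(x)\,(-\partial_x^2+6\varphi^2-2),\qquad \mathcal L_-:=\cosh^2(x)\,(-\partial_x^2+2\varphi^2-2).
$$
Their domains are $\mathcal H^2_\pm:=\{f\in\mathcal H^1_\pm:\mathcal L_\pm f\in\mathcal H\}$, where $\mathcal H^1_+:=H^1(\mathbb R)$ and $\mathcal H^1_-:=\{f\in\mathcal H:f'\in L^2\}$. The linearization of (1.2) at the black soliton is $\mathcal L(u,v):=(\mathcal L_-v,-\mathcal L_+u)$.

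**Theorem 3** ([10, Theorem 1])**.** *The spectrum of $\mathcal L_-$ consists of the simple eigenvalues $k(k+1)-2$, $k\ge0$. The spectrum of $\mathcal L_+$ consists of the simple eigenvalues $k(k+1)-6$, $k\ge2$. The spectrum of $\mathcal L$ in $\mathcal H\times\mathcal H$ consists of isolated eigenvalues: zero, with algebraic multiplicity four, and infinitely many pairs $\pm i\omega_k$ with $\omega_k>0$.*

*Proof. Step 1: the operators $\mathcal L_\pm$.* We have $\mathcal H^2_+\subset H^2(\mathbb R)$. For $f\in\mathcal H^2_-$, we have $\cosh(\cdot)f''\in L^2$, so $f'=O(e^{-|x|})$ and $f$ is bounded. Integration by parts therefore produces no boundary terms. It shows that $\mathcal L_\pm$ are symmetric and that $\langle f,(\mathcal L_\pm+6)f\rangle$ is equivalent to the squared norm of $\mathcal H^1_\pm$. The latter fact implies that $\mathcal L_\pm$ are closed.

The substitution $y=\tanh x$ identifies $\mathcal H$ with $L^2(-1,1)$ and gives
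$$
\mathcal L_-=-\partial_y(1-y^2)\partial_y-2,\qquad \mathcal L_+=-\partial_y(1-y^2)\partial_y+\frac4{1-y^2}-6.
$$
The Legendre polynomials $p_k$, $k\ge0$, and the associated Legendre functions $(1-y^2)p_k''$, $k\ge2$, are classical orthogonal bases of $L^2(-1,1)$. They lie in the respective domains and are eigenfunctions with the stated eigenvalues. Hence $\mathcal L_\pm$ are self-adjoint, with compact resolvents and the stated spectra.

*Step 2: the spectrum of $\mathcal L$ is discrete and imaginary.* We use the standard constrained positivity argument (cf. [11]), which is explicit here. Let $v=\sum a_kp_k\in\mathcal H^2_-$ be orthogonal to $\varphi'=\frac23(p_0-p_2)$. Since $\langle p_k,p_k\rangle=\frac2{2k+1}$, we have $a_2=5a_0$, and so
$$
\langle v,\mathcal L_-v\rangle\ge-4|a_0|^2+\tfrac85|a_2|^2\ge0. \tag{A.1}
$$

Let $(u,v)$ be an eigenvector of $\mathcal L$ with eigenvalue $\lambda\ne0$. Then $v=-\lambda^{-1}\mathcal L_+u$ is orthogonal to $\varphi'$, and
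$$
\lambda\langle v,u\rangle=\langle v,\mathcal L_-v\rangle\ge0,\qquad -\lambda\langle u,v\rangle=\langle u,\mathcal L_+u\rangle>0.
$$
The last inequality is strict because $\mathcal L_+u=0$ would force $v=0$ and then $u=0$. Multiplying the two relations gives $\lambda^2\le0$. The vector $(u,-v)$ is an eigenvector for $-\lambda$.

By Step 1, $\mathcal L$ is Fredholm of index zero, and its domain embeds compactly in $\mathcal H\times\mathcal H$. The injective operator $\mathcal L-1$ thus has a compact inverse. Hence the spectrum of $\mathcal L$ consists of isolated eigenvalues of finite multiplicity.

*Step 3: there are infinitely many eigenvalues.* On $X:=\{\varphi'\}^\perp$, let $T:=(\mathcal L_+|_X)^{-1}>0$, and let $A$ be the compression of $\mathcal L_-$ to $X$. Since $\varphi'\in\mathcal H^2_-$, the operator $A$ is self-adjoint with compact resolvent, and $A\ge0$ by (A.1). Hence $T^{1/2}(A+T)^{-1}T^{1/2}$ is compact, positive, and injective. It therefore has eigenvalues $(1+\omega^2)^{-1}$ with arbitrarily large $\omega>0$.

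For a corresponding eigenvector $g$, the function $v:=(A+T)^{-1}T^{1/2}g$ satisfies $Av=\omega^2Tv$. Thus $\mathcal L_+\mathcal L_-v=\omega^2v$, and $(\mathcal L_-v,i\omega v)$ is an eigenvector of $\mathcal L$ for $i\omega$.

*Step 4: the zero eigenvalue.* This computation is the one in [10]. The kernel of $\mathcal L$ is spanned by the symmetry modes $(\varphi',0)$ and $(0,\varphi)$, and the range is $\{\varphi\}^\perp\times\{\varphi'\}^\perp$. Since
$$
\mathcal L_+(x\varphi')=4\varphi,\qquad \mathcal L_-(1+\varphi^2)=-4\varphi',
$$
the vectors $(x\varphi',0)$ and $(0,1+\varphi^2)$ complete a basis of $\ker\mathcal L^2$. No nonzero combination of these two vectors lies in the range, because $\langle\varphi,x\varphi'\rangle>0$ and $\langle\varphi',1+\varphi^2\rangle>0$. Hence $\ker\mathcal L^3=\ker\mathcal L^2$ has dimension four. ∎

## Appendix B. Traveling dark solitons in closed form

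The function $e^{-2it}U(x-2ct)$ solves (1.2) if
$$
U''-2ic(1-|U|^2)U'+2(1-|U|^2)U=0. \tag{B.1}
$$
The dark solitons, constructed implicitly in [10, Theorem 2], are Möbius images of $\varphi$.

**Theorem 4.** *For $c\in\mathbb R$, define $m\in(-1,1)$ by $c=2m/(1-m^2)$. Then*
$$
U_c:=\frac{\varphi+im}{1-im\varphi}
$$
*is a smooth solution of (B.1), satisfies $|U_c|<1$, and has limits of modulus one at $\pm\infty$. The map $c\mapsto U_c$ is smooth from $\mathbb R$ to $\mathcal H^2_-$, and $U_0=\varphi$.*

*Proof.* With $N:=1-im\varphi$, we compute
$$
1-|U_c|^2=\frac{(1-m^2)\varphi'}{|N|^2},\qquad U_c'=\frac{(1-m^2)\varphi'}{N^2},\qquad \frac{U_c''}{U_c'}=-\frac{2(\varphi-im)}{N}.
$$
The first formula gives the assertions on the modulus. The left-hand side of (B.1), multiplied by $|N|^2/(2U_c')$, equals
$$
-(\varphi-im)\bar N-2im\varphi'+(\varphi+im)N=2im(1-\varphi^2-\varphi')=0.
$$
Finally, the function $y\mapsto(y+im)/(1-imy)$ depends smoothly on $c$ in $C^2[-1,1]$, and $g\mapsto g\circ\varphi$ is a bounded linear map from $C^2[-1,1]$ to $\mathcal H^2_-$. ∎
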